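\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spliff}{\textup{Spli$\mathbb{F}$F}}

\begin{document}
\title[Non-integer characterizing slopes]{A short proof of McCoy's theorems on non-integer characterizing slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy proved that a knot in the 3-sphere has only finitely many non-characterizing slopes $p/q$ with $|q|\geq 3$, and only finitely many positive half-integer ones if its knot Floer homology has Property~\spliff{}. We give a short proof of both theorems. The Floer-theoretic step comes down to cancelling a unit in a group ring and comparing gradings. The geometric step treats large numerators and large denominators together. The only earlier theorem on characterizing slopes that we use is the one for the unknot.
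\end{abstract}

\maketitle

\section{Introduction}
Write $S^3_K$ for the exterior of a knot $K\subset S^3$ and $S^3_K(p/q)$ for the result of $p/q$-surgery on $K$. The slope $p/q$ is \emph{characterizing} for $K$ if every knot $K'$ with $S^3_{K'}(p/q)\cong S^3_K(p/q)$ is isotopic to $K$. Here $\cong$ denotes orientation-preserving homeomorphism. Slopes are written in lowest terms with $q>0$.

Kronheimer, Mrowka, Ozsv\'ath and Szab\'o showed that all slopes characterize the unknot \cite{KMOS}. In contrast, Baker and Motegi found knots for which infinitely many integers fail to be characterizing \cite{BM}. Lackenby proved that every knot has characterizing slopes \cite{La}, and Sorya proved that all slopes with large enough denominator are characterizing \cite{So}. McCoy has proposed the following picture \cite{M23}.

\begin{conj}\label{conj}
For each knot in $S^3$, all but finitely many non-integer slopes are characterizing.
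\end{conj}

Building on his work on torus knots and hyperbolic knots \cite{M20,M19}, he established the two theorems below, which are the main results of \cite{M23}. Our purpose is to prove them more simply.

\begin{thm}[McCoy]\label{thm:three}
For each knot $K$ in $S^3$ there is a constant $C$ such that $p/q$ is characterizing for $K$ whenever $q\geq 3$ and $|p|+q\geq C$.
\end{thm}

\begin{thm}[McCoy]\label{thm:two}
For each knot $K$ in $S^3$ with Property~\spliff{} there is a constant $C$ such that $p/2$ is characterizing for $K$ whenever $p\geq C$ is odd.
\end{thm}

The proof in \cite{M23} draws on several substantial earlier results. These are Sorya's theorems on large denominators and on composite knots \cite{So}, a version of Lackenby's theorem on hyperbolic fillings \cite[Theorem~3.1]{La}, and a lemma matching two labellings of spin$^c$ structures \cite[Lemma~3.3]{M20}, which rests on a study of the $d$-invariants of lens spaces. It also uses volume estimates and the well-ordering of hyperbolic volumes. We need none of these, as a result of three changes.
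\begin{enumerate}[(1)]
\item The two labellings differ by a map $n\mapsto un+b$ of $\Z/p\Z$ with $u^2\equiv 1$. The support of the reduced Floer homology shows at once that $u$ is small, so $u=\pm1$. There is no need to determine $b$.
\item The induction and case analysis that align the summands of the two mapping cones are replaced by cancelling $1+t+\dots+t^{q-1}$ in $\Q[t]/(t^p-1)$.
\item A single argument on the JSJ decomposition covers both $|p|\to\infty$ and $q\to\infty$, for prime and composite knots alike. The awkward case, that of a cable with $q\to\infty$, is settled by confining a certain meridian to a finite set of slopes.
\end{enumerate}

Several ideas are retained from earlier work. The plan of combining a Floer-theoretic genus bound with geometry is that of Ni and Zhang \cite{NZ} and McCoy. Summing $d$-invariants, and using the Casson--Walker invariant for torus knots, are taken from \cite{NZ}. The congruence $u^2\equiv1$, the comparison of gradings in $q$ consecutive spin$^c$ structures, and the surface used in Lemma~\ref{lem:length} come from \cite{M20,M23}. Following the filled JSJ piece, passing from a cable to its companion, and recognizing the core as a short geodesic are techniques of \cite{La,So}. Universal bounds on the length of the core were used for this last purpose by Wakelin \cite{Wa}; see also \cite{SW} and the appendix of \cite{BKM}.

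\subsection{Property \spliff{}}
Let $\F=\Z/2\Z$, and let $\mathbf A^+_k$ be the homology of the quotient $C\{i\geq0\text{ or }j\geq k\}$ of $C=CFK^\infty(K)$. It is a $\Z$-graded $\F[U]$-module. Let $\F_{(d)}$ be the one-dimensional module in grading $d$.

\begin{defn}[\cite{M23}]
A knot has \emph{Property~\spliff{}} if each $\mathbf A^+_k$ is isomorphic to some $M\oplus\F_{(d_1)}^{n_1}\oplus\F_{(d_2)}^{n_2}$, with $n_1,n_2\geq0$, $d_1$ odd and $d_2$ even, such that no $\F_{(d)}$ is a direct summand of $M$.
\end{defn}

A module has $\F_{(d)}$ as a summand exactly when $\ker U/(\ker U\cap\operatorname{im}U)$ is non-zero in grading $d$, and this quotient is additive under direct sums. So Property~\spliff{} forbids any $\mathbf A^+_k$ from having summands $\F_{(d)}$ and $\F_{(d+e)}$ with $e$ even and non-zero.

\subsection{Proof of Theorems~\ref{thm:three} and~\ref{thm:two}}
Both theorems follow from the next two statements, which are proved in Sections~\ref{sec:JSJ} and~\ref{sec:HF}.

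\begin{thm}\label{thm:geom}
Let $K$ be a non-trivial knot. Suppose we are given an infinite sequence of pairs $(K',p/q)$, with $K'$ non-trivial, $q\geq2$ and $S^3_{K'}(p/q)\cong S^3_K(p/q)$, along which either
\begin{enumerate}[(a)]
\item $q\to\infty$, or
\item $|p|\to\infty$ while $q$ and $g(K')$ stay bounded.
\end{enumerate}
Then one of the knots $K'$ is isotopic to $K$.
\end{thm}

\begin{thm}\label{thm:genus}
For each non-trivial knot $K$ there is an integer $G\geq1$ with the following property. Suppose that $q\geq3$, or that $q=2$ and $K$ has Property~\spliff{}. If $p>4q^2G^2$ and $S^3_{K'}(p/q)\cong S^3_K(p/q)$, then $g(K')\leq G$.
\end{thm}

Suppose that Theorem~\ref{thm:three} or~\ref{thm:two} fails for $K$. Then there are infinitely many slopes $p/q$ of the relevant kind, each with a knot $K'$ not isotopic to $K$ such that $S^3_{K'}(p/q)\cong S^3_K(p/q)$. By \cite{KMOS}, neither $K$ nor any $K'$ is trivial. On a subsequence, either $q\to\infty$, or $q$ is constant and $|p|\to\infty$. In the second case Theorem~\ref{thm:genus} bounds $g(K')$. (When $p<0$ we have $q\geq3$, and we apply it to the mirrors of $K$ and $K'$ with slope $-p/q$.) Either way, Theorem~\ref{thm:geom} gives a contradiction. \qed

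\begin{rem}
Theorem~\ref{thm:genus} is weaker than its counterpart in \cite{M23}, which recovers the genus and Alexander polynomial exactly, but a bound is all that is needed. We do not settle Conjecture~\ref{conj} for half-integer slopes on general knots, and we do not treat the results of \cite{M23} on integer slopes.
\end{rem}

\section{Surgery along long slopes}\label{sec:JSJ}
By Gordon and Luecke \cite{GL}, a homeomorphism between exteriors of non-trivial knots takes meridian to meridian. If it preserves orientation, then the knots are isotopic and each slope $p/q$ goes to $p/q$.

The JSJ piece of $S^3_K$ containing $\partial S^3_K$ is called \emph{outermost}. We recall the standard description of the pieces; see \cite[Theorem~4.18]{Bu}.

\begin{thm}\label{thm:JSJ}
Let $K$ be non-trivial. Each JSJ torus of $S^3_K$ cuts off the exterior of a non-trivial knot, whose JSJ decomposition is the induced one. The outermost piece $X_0$ is of one of four types.
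\begin{itemize}
\item \emph{Hyperbolic type.} $X_0$ is hyperbolic. Its meridional filling is $S^3$ or the exterior of an unlink, and so is not hyperbolic.
\item \emph{Torus knot.} $K=T_{r,s}$ with $|r|,s\geq2$, and $X_0$ is Seifert fibred over the disk with exceptional fibres of orders $|r|$ and $s$. The fibre slope is $rs$.
\item \emph{Cable.} $K$ is the $(r,s)$-cable of a non-trivial knot $J$, with $s\geq2$, and $X_0$ is Seifert fibred over the annulus with one exceptional fibre, of order $s$. The fibre slope is $rs$ on $\partial S^3_K$ and $r/s$ on $\partial S^3_J$.
\item \emph{Composite.} $X_0$ is the product of $S^1$ and a planar surface with at least three boundary components. The fibre is the meridian on every boundary torus.
\end{itemize}
\end{thm}

In the three Seifert fibred cases, the fibre has distance at most one from the meridian of $K$.

\subsection{Knots of hyperbolic type}
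The \emph{normalized length} $\hat\ell(\sigma)$ of a slope $\sigma$ on a cusp is its length on a horotorus divided by the square root of the area of that torus. We use two forms of the hyperbolic Dehn filling theorem. The first is Thurston's \cite[Chapter~E]{BP}. The second is due to Hodgson and Kerckhoff \cite{HK}; see also \cite[Theorem~5.17 and Corollary~6.13]{FPS}. Closed geodesics are understood to be primitive.

\begin{thm}\label{thm:filling}
Let $X$ be an orientable cusped hyperbolic 3-manifold of finite volume.
\begin{enumerate}[(i)]
\item There are $\varepsilon>0$ and a finite set of slopes, both depending on $X$, such that every filling of some of the cusps along slopes outside this set is hyperbolic and has no closed geodesic shorter than $\varepsilon$ other than cores of filling tori.
\item For each $\varepsilon>0$ there is $L(\varepsilon)$, independent of $X$, such that if $\hat\ell(\sigma)\geq L(\varepsilon)$ then $X(\sigma)$ is hyperbolic and the core is a geodesic shorter than $\varepsilon$.
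\end{enumerate}
\end{thm}

\begin{lem}\label{lem:length}
If $K$ is of hyperbolic type, then in its outermost piece
\[
\hat\ell(p/q)\geq\max\left\{\frac{q}{L(1)},\ \frac{|p|}{13g(K)}\right\}.
\]
\end{lem}
\begin{proof}
Comparing areas, $\hat\ell(\alpha)\hat\ell(\beta)$ is at least the distance between the slopes $\alpha$ and $\beta$. So it suffices to show that $\hat\ell(1/0)\leq L(1)$ and $\hat\ell(0/1)\leq13g(K)$. The first inequality holds because the meridional filling of $X_0$ is not hyperbolic.

For the second, isotope a minimal genus Seifert surface $\Sigma$ to meet the JSJ tori in curves essential in both. Let $S$ be the component of $\Sigma\cap X_0$ containing $\partial\Sigma$. No component of $\Sigma\setminus S$ is a disk, so $S$ is incompressible and $\chi(S)\geq1-2g(K)$. As $S$ has exactly one boundary curve on $\partial S^3_K$, it is not a boundary-parallel annulus. Since $\partial X_0$ consists of tori, $S$ is therefore essential. By \cite[Theorem~5.1]{Ag}, the longitude has length at most $6|\chi(S)|<12g(K)$ on the maximal horotorus. Every slope on that torus has length at least $1$, so its area is at least $\sqrt3/2>(12/13)^2$.
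\end{proof}

\subsection{Surgery and the JSJ decomposition}
Let $q\geq2$ and suppose that $X_0$ is Seifert fibred. The fibration extends over $X_0(p/q)$, and the core becomes a fibre whose order $m\geq1$ is the distance from $p/q$ to the fibre slope. Thus $m=|p-rsq|$ for a torus knot or cable, and $m=q$ for a composite knot.

Suppose that $K$ is the $(r,s)$-cable of $J$. In $H_1(X_0)$ we have $\mu_J=s\mu_K$ and $\lambda_K=s\lambda_J$. Hence
\begin{equation}\label{eq:longitude}
\text{the rational longitude of $X_0(p/q)$ is the slope $p/(qs^2)$ on $\partial S^3_J$.}
\end{equation}
This fraction need not be reduced, but its distance from the meridian of $J$ is at least $q$. If $m=1$, then $X_0(p/q)$ is a solid torus, and so $S^3_K(p/q)\cong S^3_J(p/(qs^2))$, as in \cite{Go}.

An orientable Seifert fibred space with non-empty boundary, other than $S^1\times D^2$ and $T^2\times I$, has a unique fibration up to isotopy, with one exception \cite[Theorem~VI.18]{Ja}. The twisted $I$-bundle over the Klein bottle has two: one over the disk, and one over the M\"obius band whose fibre is the rational longitude. By \emph{the} fibration of this space we mean the first.

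\begin{lem}\label{lem:JSJ}
Let $q\geq2$ and let $X_0,\dots,X_n$ be the JSJ pieces of a non-trivial knot exterior $S^3_K$, with $X_0$ outermost. If $K$ is of hyperbolic type, assume that $X_0(p/q)$ is hyperbolic. If $K$ is a cable, assume that $m\geq2$. Then the JSJ pieces of $S^3_K(p/q)$ are $X_0(p/q),X_1,\dots,X_n$.
\end{lem}
\begin{proof}
This is clear if $n=0$. Otherwise $X_0(p/q)$ is hyperbolic, or is Seifert fibred and is neither $S^1\times D^2$ nor $T^2\times I$. So the tori remain incompressible, and we need only check that no fibration of $X_0(p/q)$ matches that of a neighbouring piece. The fibration extended from $X_0$ does not, since it did not in $S^3_K$. A second fibration can occur only when $K$ is a cable. By \eqref{eq:longitude} its fibre has distance at least $2$ from the meridian of the companion, whereas the fibre of the neighbouring piece has distance at most $1$.
\end{proof}

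\subsection{Proof of Theorem~\ref{thm:geom}}
We pass to subsequences freely. In case (b), if $K$ or $K'$ is a torus knot or cable, then its parameters $r,s$ are bounded, because the $(r,s)$-cable of a knot of genus $h\geq0$ has genus $sh+(|r|-1)(s-1)/2$. The order of its core therefore tends to infinity.

We first remove the cables to which Lemma~\ref{lem:JSJ} does not apply. If $K$ is an $(r,s)$-cable with $|p-rsq|=1$, let $J$ be its companion and put $Q=qs^2$. Otherwise put $(J,Q)=(K,q)$. Define $(J',Q')$ from $K'$ in the same way. In case (b) we may assume that nothing has changed. In all cases we have an orientation-preserving homeomorphism
\[
f\colon S^3_{J'}(p/Q')\longrightarrow S^3_J(p/Q).
\]
It is enough to show that $(J,Q)=(J',Q')$. Indeed, $Q/q$ determines whether a cabling was removed and, if so, determines $s$. Then $|p-rsq|=1$ determines $r$, since $sq\geq4$.

Write $m$ and $m'$ for the orders of the cores of these two surgeries, when they are defined. If $Q\neq q$ and $J$ is a torus knot or cable, with fibre slope $N\in\Z$, then $r\neq Ns$ and so
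\begin{equation}\label{eq:order}
m=|p-Nqs^2|\geq qs|r-Ns|-1\geq 2q-1.
\end{equation}
The same holds for $m'$ if $Q'\neq q$.

We may assume that $J$, and the type of $J'$, are constant along the sequence. Let $X_0,\dots,X_n$ be the pieces of $S^3_J$, with $X_0$ outermost, and let $X_0'$ be the outermost piece of $S^3_{J'}$. Put $Z=X_0(p/Q)$ and $Z'=X_0'(p/Q')$. If $J'$ is of hyperbolic type, then by Lemma~\ref{lem:length} and Theorem~\ref{thm:filling}(ii), $Z'$ is eventually hyperbolic and its core is a geodesic whose length tends to zero. The same is true of $J$ and $Z$. Together with \eqref{eq:order}, this shows that Lemma~\ref{lem:JSJ} applies to both surgeries. So we may isotope $f$ to carry pieces to pieces.

\begin{claim}
Far enough along the sequence, $f(Z')=Z$.
\end{claim}
\begin{proof}[Proof of Claim]
If not, we may assume that $f(Z')=X_i$ for a fixed $i\geq1$. Then $J'$ is not a torus knot, since $X_i$ has boundary. Nor is it of hyperbolic type, since the fixed manifold $X_i$ does not contain arbitrarily short closed geodesics.

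Suppose that $J'$ is composite. Then $Z'$ has an exceptional fibre and disconnected boundary, so $X_i$ is a cable space. One component of its complement is therefore a knot exterior whose meridian is not the fibre of $X_i$. But each component of the complement of $Z'$ is a knot exterior whose meridian is the fibre of $Z'$. This contradicts \cite{GL}.

Suppose that $J'$ is a cable, with winding number $w$. Then $w$ and $m'$ are the orders of the two exceptional fibres of $X_i$, so they are bounded. This rules out case (b), and hence $q\to\infty$. Let $T=\partial X_i$, let $X_j$ be the piece of $S^3_J$ on the other side of $T$, and let $W$ be the corresponding piece after surgery. Thus $W=X_j$ if $j\neq0$, and $W=Z$ if $j=0$. The map $f$ identifies the complement of $X_i$ with the exterior of the companion of $J'$, and $W$ is the outermost piece of this exterior. Let $\sigma$ be its meridian, a slope on $T$.

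We show that $\sigma$ takes only finitely many values. If $X_j$ is hyperbolic, then $W(\sigma)$ is a non-hyperbolic filling of $X_j$, by Theorem~\ref{thm:JSJ}. As $p/Q$ eventually leaves every finite set, $\sigma$ lies in the finite set given by Theorem~\ref{thm:filling}(i). If $X_j$ is Seifert fibred, then $\sigma$ has distance at most $1$ from the fibre of $X_j$ and distance $w$ from the fibre of $X_i$. These are two distinct fixed slopes on $T$, so again there are finitely many possibilities. However, by \eqref{eq:longitude} the distance from $\sigma$ to the rational longitude of $X_i$ is at least $Q'\geq q$. This contradicts $q\to\infty$.
\end{proof}

The geometry of $Z$ and its number of boundary components determine the type of $J$. So $J$ and $J'$ have the same type. If $f$ can be chosen to take core to core, then it restricts to a homeomorphism $S^3_{J'}\to S^3_J$ taking $p/Q'$ to $p/Q$. As $p\neq0$, this gives $(J,Q)=(J',Q')$ by \cite{GL}. We now go through the four types.

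\smallskip\noindent\emph{Hyperbolic type.}
By Mostow--Prasad rigidity we may take $f|_{Z'}$ to be an isometry. (When $Z'$ has boundary this is achieved by an isotopy \cite{Wal}, which extends to the whole manifold.) The core of $Z'$ is eventually shorter than the constant $\varepsilon$ of Theorem~\ref{thm:filling}(i) for $X_0$. So it is sent to the core of $Z$.

\smallskip\noindent\emph{Composite knots.}
After an isotopy, $f|_{Z'}$ preserves fibres. The cores are the only exceptional fibres of $Z'$ and $Z$, so they correspond.

\smallskip\noindent\emph{Cables.}
Here $f$ restricts to a homeomorphism between the exteriors of the companions. So the companions are isotopic, and slopes on them are preserved. The fibre slopes of $Z$ and $Z'$ agree, and these are the cabling slopes, so $J=J'$. The rational longitudes also agree, so $Q=Q'$ by \eqref{eq:longitude}.

\smallskip\noindent\emph{Torus knots.}
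Write $J=T_{a,b}$ and $J'=T_{a',b'}$. The surgery formula for the Casson--Walker invariant gives $\Delta''_K(1)=\Delta''_{K'}(1)$ for the symmetrized Alexander polynomials \cite{BL}. For the $(r,s)$-cable of $T_{a,b}$, with $s=1$ standing for $T_{a,b}$ itself,
\[
12\Delta''(1)=(r^2-1)(s^2-1)+s^2(a^2-1)(b^2-1).
\]
So there are finitely many possibilities for $J'$, and we may assume it is constant.

Suppose that $m$ or $m'$ tends to infinity. The corresponding base orbifold is eventually hyperbolic, so $f$ is homotopic to a fibre-preserving homeomorphism \cite[Theorem~3.9]{Sc}. This matches the cores, since all other fibres have bounded order.

Otherwise we may assume that $m$ and $m'$ are bounded. Then we are in case (a), and \eqref{eq:order} forces $(J,Q)=(K,q)$ and $(J',Q')=(K',q)$. From $q|ab-a'b'|\leq m+m'$ we get $ab=a'b'$. Together with $(a^2-1)(b^2-1)=(a'^2-1)(b'^2-1)$, this gives $T_{a,b}=T_{a',b'}$. \qed

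\section{Knot Floer homology and the genus bound}\label{sec:HF}
All Floer groups have coefficients in $\F$. We write $M[x]$ for the module $M$ with its gradings raised by $x$, and we call $\mathcal T^+=\F[U,U^{-1}]/U\F[U]$ a \emph{tower}. The background in the next two subsections is standard; see \cite[Section~3]{NZ}.

\subsection{Knot Floer homology}
For each $k$ there is a graded splitting $\mathbf A^+_k\cong\mathcal T^+\oplus A_k$, with $A_k$ finite-dimensional. There are maps $v_k,h_k\colon\mathbf A^+_k\to HF^+(S^3)=\mathcal T^+$, of degrees $0$ and $-2k$. On the tower they are $U^{V_k}$ and $U^{V_{-k}}$, where $(V_k)$ is a non-increasing sequence of non-negative integers. If $g=g(K)$, then $V_k=0$ for $k\geq g$ and $A_k=0$ for $|k|\geq g$. Moreover
\[
\ker v_{g-1}\cong H_*(C\{(-1,g-1)\})\cong\widehat{HFK}(K,g)\neq0
\]
by \cite[Lemma~3.3]{NZ}, and $U$ acts trivially on this module. Consequently,
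\begin{equation}\label{eq:top}
\text{if $V_{g-1}=0$, then $A_{g-1}\neq0$ and $UA_{g-1}=0$.}
\end{equation}

\subsection{The mapping cone formula}
Let $p>q>0$. The spin$^c$ structures on $S^3_K(p/q)$ have an affine labelling by $\Z/p\Z$ \cite{OS11}. Write $d(p,q,i)$ for the $d$-invariants of $p/q$-surgery on the unknot. Ni and Wu \cite[Proposition~1.6]{NW} proved that
\begin{equation}\label{eq:NW}
d(S^3_K(p/q),i)=d(p,q,i)-2\max\{V_{\lfloor i/q\rfloor},V_{\lceil(p-i)/q\rceil}\}\qquad(0\leq i<p).
\end{equation}
Define $\delta\colon\Z\to\Q$, independently of $K$, by
\[
\delta(i)=d(p,q,i)\quad(0\leq i<p),\qquad \delta(n+p)=\delta(n)+2\lfloor n/q\rfloor\quad(n\in\Z).
\]
By \eqref{eq:NW},
\begin{equation}\label{eq:mod2}
d(S^3_K(p/q),n)\equiv\delta(n)\pmod{2\Z}\qquad\text{for all $n\in\Z$.}
\end{equation}

The rational surgery formula \cite[Theorem~1.1 and Section~7.2]{OS11} identifies $HF^+(S^3_K(p/q),i)$, as a graded $\F[U]$-module, with the kernel of a surjection
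\[
\bigoplus_{n\equiv i\bmod p}\mathbf A^+_{\lfloor n/q\rfloor}[\delta(n)]\longrightarrow\bigoplus_{n\equiv i\bmod p}\mathcal T^+[\delta(n)-1].
\]
This map sends the $n$th summand to the $n$th by $v$ and to the $(n+p)$th by $h$. The shifts are determined by the requirements that it have degree $-1$ and give the right answer for the unknot.

Suppose that $V_G=0$ for some $G\geq1$ with $p\geq2qG$. Then each class modulo $p$ contains at most one $n$ with $|\lfloor n/q\rfloor|<G$. On the other towers, $v$ is an isomorphism for $n>0$ and $h$ is an isomorphism for $n<0$. So the restriction of the map to the towers is onto, and its kernel is a single tower. This gives the following case of \cite[Proposition~3.6]{NZ}, as an isomorphism of graded $\F[U]$-modules:
\begin{equation}\label{eq:red}
HF_{\rm red}(S^3_K(p/q),i)\cong\bigoplus_{n\equiv i\bmod p}A_{\lfloor n/q\rfloor}[\delta(n)].
\end{equation}

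We need one fact about $\delta$. It extends a familiar identity for lens spaces (compare \cite{LL}) to all integers.

\begin{lem}\label{lem:delta}
For all $j,k\in\Z$,
\[
\delta(qk+j)=\delta(j)+\frac{qk^2+(2j+1-p-q)k}{p}.
\]
\end{lem}
\begin{proof}
By induction on $|k|$, it suffices to show that
\begin{equation}\label{eq:step}
\delta(n+q)-\delta(n)=(2n+1-p)/p\qquad\text{for all $n\in\Z$.}
\end{equation}
Both sides increase by $2$ when $n$ increases by $p$, so we may take $0\leq n<p$. For $0\leq i<p+q$ we have $\delta(i)=d(p,q,i)$. In this range, the recursion of \cite[Proposition~4.8]{OS03} expresses $d(p,q,i)$ as $(2i+1-p-q)^2/(4pq)$ plus a term that depends on $i$ only modulo $q$. Subtracting the values at $i=n+q$ and $i=n$ gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}}
We use primes for the invariants of $K'$, and take
\[
G=g(K)+\sum_{k\in\Z}V_{|k|}.
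\]
The two surgeries have the same sum of $d$-invariants. So the sum over $i$ of the maxima in \eqref{eq:NW} is the same for $K$ and $K'$. For $K$ it is at most $q\sum_kV_{|k|}\leq qG$. If $V'_G$ were positive, the terms with $0\leq i\leq qG$ would make the sum for $K'$ larger than $qG$. Hence $V_G'=V_G=0$, and \eqref{eq:red} applies to both knots.

Write $R(n)$ and $R'(n)$ for the reduced Floer homology of the surgeries on $K$ and $K'$ in the spin$^c$ structure labelled $n$. The set
\[
I=\{qk+j:\ |k|<G,\ 0\leq j<q\}
\]
consists of fewer than $2qG$ consecutive integers, which are therefore distinct modulo $p$. By \eqref{eq:red},
\begin{equation}\label{eq:R}
R(qk+j)\cong A_k[\delta(qk+j)]\qquad(|k|<G,\ 0\leq j<q),
\end{equation}
and $R$ vanishes on the classes that do not meet $I$.

Suppose for a contradiction that $l_0=g(K')-1$ is at least $G$. Then $V'_{l_0}=0$, so $A'_{l_0}\neq0$ and $UA'_{l_0}=0$ by \eqref{eq:top}.

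\begin{claim}
There is an integer $b$ such that $R'(n)\cong R(n+b)$ for all $n$.
\end{claim}
\begin{proof}[Proof of Claim]
The homeomorphism induces an affine map $n\mapsto un+b$ on labels. Thus $R'(n)\cong R(un+b)$, and $\delta(n)\equiv\delta(un+b)\pmod{2\Z}$ by \eqref{eq:mod2}. Take the second difference of this congruence over $n=0,q,2q$. By Lemma~\ref{lem:delta} it reads $2q/p\equiv2qu^2/p\pmod{2\Z}$. Hence $u^2\equiv1\pmod p$.

Since $q\geq2$, both $R'(ql_0)$ and $R'(ql_0+1)$ contain a copy of $A'_{l_0}\neq0$. So $u$ is congruent to a difference of two elements of $I$, and we may take $|u|<2qG$. Then $u^2<p$, and so $u=\pm1$. If $u=-1$, compose with conjugation of spin$^c$ structures, which has linear part $-1$ and preserves Floer homology.
\end{proof}

Now count dimensions, recording the label $n$ by $t^n$ in $\Q[t]/(t^p-1)$. The claim and \eqref{eq:red} give
\[
(1+t+\dots+t^{q-1})\sum_l(\dim A'_l)\,t^{ql+b}=(1+t+\dots+t^{q-1})\sum_k(\dim A_k)\,t^{qk}.
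\]
As $\gcd(p,q)=1$, the first factor shares no root with $t^p-1$. It is therefore a unit, and we cancel it. It follows that whenever $A'_l\neq0$, there is a unique $\kappa(l)$ with $|\kappa(l)|<G$ and $ql+b\equiv q\kappa(l)\pmod p$. For $0\leq j<q$, the summand $A'_l[\delta(ql+j)]$ of $R'(ql+j)$ then contributes to $R(q\kappa(l)+j)$.

Put $k=\kappa(l_0)$ and $\Lambda=\kappa^{-1}(k)$. Since the elements of $I$ are distinct modulo $p$, comparison with \eqref{eq:R} gives
\[
A_k[\delta(qk+j)]\cong\bigoplus_{l\in\Lambda}A'_l[\delta(ql+j)]\qquad(0\leq j<q).
\]
By Lemma~\ref{lem:delta}, we have $\delta(ql+j)-\delta(qk+j)=c_l+je_l$, where $c_l$ does not depend on $j$ and $e_l=2(l-k)/p$. Thus
\begin{equation}\label{eq:key}
A_k\cong\bigoplus_{l\in\Lambda}A'_l[c_l+je_l]\qquad(0\leq j<q).
\end{equation}
The left side is independent of $j$, while $e_{l_0}>0$ because $l_0\geq G>k$.

Suppose that $q\geq3$. Give a finite-dimensional graded module $M$ the weight $\sum_d2^d\dim M_d$, and let $w_l>0$ be the weight of $A'_l[c_l]$. By \eqref{eq:key}, the function $j\mapsto\sum_{l\in\Lambda}w_l2^{je_l}$ takes the same value at $j=0,1,2$. But this function is strictly convex, since $e_{l_0}\neq0$. This is a contradiction.

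Suppose that $q=2$. As $A'_{l_0}$ is non-zero and killed by $U$, the module $A'_{l_0}[c_{l_0}]$ has a summand $\F_{(d)}$. Taking $j=0$ and $j=1$ in \eqref{eq:key} shows that $\F_{(d)}$ and $\F_{(d+e_{l_0})}$ are each summands of $A_k$, and hence of $\mathbf A^+_k$. In particular $e_{l_0}$ is a positive integer. It is even, because $pe_{l_0}=2(l_0-k)$ and $p$ is odd. This contradicts Property~\spliff{}. \qed

\end{document}
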